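\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{Long-lived bright matter-wave soliton collisions with controlled relative phase in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two fast bright solitary waves, made by splitting the ground state of a harmonically trapped attractive condensate, survive a number of re-collisions that grows at least as $v/\ln v$ with their speed $v$. The result holds for the full three-dimensional Gross-Pitaevskii equation, for every trap anisotropy and relative phase, and for every energetically stable ground state. Throughout this range the deformation after $n$ collisions is $O(n/v)$, and we show that this rate is optimal. We also prove that the imposed relative phase is retained while $n\ll v^{2/3}$, and we obtain a closed formula for the excitation of the Bogoliubov modes, which locates the resonances in the trap anisotropy.
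\end{abstract}

\maketitle

An attractively interacting Bose-Einstein condensate supports bright solitary waves (BSWs), which propagate without spreading and can collide many times in a trap \cite{early}. Their mean-field dynamics obey the Gross-Pitaevskii equation (GPE). In axial oscillator units, with the interaction strength absorbed into the wavefunction, it reads
\begin{equation}
i\partial_t\psi=H\psi-|\psi|^2\psi,\qquad H=H_x+H_\perp ,
\label{gpe}
\end{equation}
where $H_x=(p^2+x^2)/2$, $p=-i\partial_x$, and $H_\perp=(-\nabla_y^2+\lambda^2|y|^2)/2$. Here $y\in\mathbb R^2$ and $\lambda$ is the trap anisotropy. This equation is not integrable and permits collapse, so the survival of colliding BSWs is not guaranteed.

Billam, Cornish, and Gardiner \cite{billam} proposed splitting a ground state into two BSWs of chosen speed and relative phase. Following studies of one-dimensional (1D) \cite{martin} and 3D \cite{parker} collisions, they computed the number $C_{\rm 1D}$ of re-collisions through which the BSWs keep their form. They found numerically that stability improves with speed, and that it oscillates with $\lambda$ because of resonant radial excitation. Phase-dependent collisions \cite{nguyen}, and splitting at a barrier \cite{wales}, have since been observed. Rigorous results cover much less. Abou Salem, Fr\"ohlich, and Sigal \cite{afs} control two fast solitons in a slowly varying potential for a time of order $\ln v$, for nonlinearities that exclude collapse. Carles and Fermanian-Kammerer \cite{cfk} prove a superposition principle for nonlinear wave packets, for bounded times in 3D and, for packets of unequal energy, logarithmic times in 1D. Long-time results without a trap concern receding solitons \cite{mmt} or a single collision \cite{single}. The difficulty in a trap is that the relative motion stores an energy of order $v^2$, far more than is needed to destroy the BSWs, and every collision can draw on it. Hence we ask: {\it how many collisions does the 3D GPE guarantee, and does the imposed phase survive them?}

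In this letter we prove that $C_{\rm 1D}\ge cv/\ln v$ for the protocol of Ref.~\cite{billam}, with no dimensional reduction and no weak-coupling assumption. To our knowledge this is the first bound on repeated 3D collisions that goes beyond logarithmic times. We also control the relative phase and derive the resonance law. The main step is to construct an almost conserved internal energy for the pair. We adapt the idea of subtracting localized momenta from the energy \cite{mmt}, but localize in a phase-space coordinate that separates the BSWs even while they overlap. We then add a quartic correction of the kind introduced in Ref.~\cite{ckstt}.

Let $Q>0$ be a ground state, $HQ-Q^3=\mu Q$. It is a Schwartz function, axisymmetric and even in $x$. Define
\begin{equation}
L_+=H-\mu-3Q^2,\qquad L_-=H-\mu-Q^2 .
\end{equation}
Since $Q>0$, $L_-$ is nonnegative, with kernel spanned by $Q$. Our only assumption is energetic stability: {\it $L_+$ is strictly positive on the functions orthogonal to $Q$}. This says that $Q$ is a nondegenerate local minimum of the energy at fixed atom number. It holds for weak attraction, and persists along the branch of ground states until they first lose stability.

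The protocol of Ref.~\cite{billam} multiplies the ground state by a cosine and quadruples the scattering length (their $\alpha=2$). In our units it prepares
\begin{equation}
\psi(x,y,0)=2Q(x,y)\cos(vx+\Phi/2),
\label{ic}
\end{equation}
with $v=k/(8\sqrt\omega)$ in their notation. The BSWs re-collide at $t=n\pi$ and are farthest apart at $t_n=(n-\frac12)\pi$, $n\ge1$. We write $\|f\|_p$ for Lebesgue norms, $\|f\|_\Sigma^2=\langle f,Hf\rangle$, and $D(y)=\int Q^2dx$ for the column density.

Our result is the following. There are positive constants $c$, $C$, $v_0$, depending only on $\lambda$ and $Q$, such that (i)--(iii) hold for all $\Phi$, all $v\ge v_0$, and $1\le n\le cv/\ln v$.

(i) {\it There is no collapse up to time $t_n$, and}
\begin{equation}
\begin{gathered}
\psi(t_n)=\sum_\pm e^{i(\theta_\pm^n-\mu t_n)}(Q+w_\pm^n)(x\mp v\sin t_n,y),\\
\|w_\pm^n\|_\Sigma\le Cn/v .
\end{gathered}
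\label{main}
\end{equation}

(ii) {\it The relative phase obeys}
\begin{equation}
|\theta_+^n-\theta_-^n-\Phi|\le Cn^3/v^2 .
\label{phase}
\end{equation}

(iii) {\it Let $L_+f=\Omega g$, $L_-g=\Omega f$, $\Omega>0$, be a real Bogoliubov mode that is even in $x$, and let $\Gamma=\langle f,DQ\rangle$. Its amplitude $z_n=\langle g,\Real w_\pm^n\rangle+i\langle f,\Imag w_\pm^n\rangle$ in either BSW is}
\begin{equation}
z_n=\frac{\Gamma}{2v}\,\frac{1-e^{-i\Omega t_n}\cos(\pi\Omega/2)}{\sin(\pi\Omega/2)}+O\!\left(\frac{n^3}{v^2}\right).
\label{law}
\end{equation}
The last error constant depends on the mode. When $\Omega$ is an even integer the leading term is understood as a limit, and has modulus $|\Gamma|(n-\frac12)/v$.

Reference~\cite{billam} counts a collision toward $C_{\rm 1D}$ if the positions and peak integrated densities return to within a fixed tolerance. Since $\sup_x\int|w|^2dy\le C\|w\|_\Sigma^2$, Eq.~(\ref{main}) bounds the relative errors by $O(1/\ln v)$. Thus $C_{\rm 1D}\ge cv/\ln v$ for large $v$, whatever the tolerance.

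In the proof, $\lesssim$ hides constants independent of $v$, $n$, and $\Phi$, and ``negligible'' means $O(v^{-N})$ for every $N$. We use the standard local theory \cite{carles}: Schwartz data give a unique Schwartz solution, which continues as long as $\int\|\psi\|_\infty^2dt$ is finite. It conserves $\|\psi\|_2$ and
\begin{equation}
S(\psi)=\langle\psi,(H-\mu)\psi\rangle-\tfrac12\|\psi\|_4^4 .
\end{equation}

We first introduce coordinates that follow the BSWs. The operators
\begin{equation}
Y=p\cos t+x\sin t,\qquad Z=x\cos t-p\sin t
\end{equation}
commute with $i\partial_t-H$, and satisfy $[Z,Y]=i$ and $H_x=(Y^2+Z^2)/2$. Each of $U_s=e^{isY}$ and $e^{isZ}$ is an axial translation times a phase, and maps solutions of Eq.~(\ref{gpe}) to solutions. Hence each term of
\begin{equation}
P=P_++P_-,\qquad P_\pm=e^{i(\theta_\pm-\mu t)}e^{\pm ivZ}Q
\end{equation}
is an exact solution, and Eq.~(\ref{ic}) is $P(0)$ with $\theta_\pm=\pm\Phi/2$. The wave $P_\pm$ has modulus $Q(x\mp v\sin t,y)$ and wavenumber $\pm v\cos t$. Three facts follow.

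(a) The part of $P_\pm$ with $|Y\mp v|>\ell$ is negligible, where $\ell=v/200$.

(b) A product containing both waves is $O(\epsilon)$ in every Lebesgue norm, where $\epsilon(t)=(1+v|\sin t|)^{-3}$. Transverse derivatives and weights may be included. Over half a period, $\int\epsilon\,dt\lesssim v^{-1}$ and $\int|\sin t|\epsilon\,dt\lesssim v^{-2}$.

(c) If the carrier waves $e^{\pm ivx\cos t}$ in such a product do not cancel, its integral is negligible, because either the separation or the fringe wavenumber exceeds $v$.

To measure deformations, fix a smooth even function $W_0(s)\ge(|s|-1)^2/2$, with equality for $|s|\ge1/2$ and with $W_0\ge1$ for $|s|\le1/4$. Set $W(\eta)=v^2W_0(\eta/v)$ and
\begin{equation}
\begin{split}
\|f\|_\perp^2&=\langle f,H_\perp f\rangle,\\
\|f\|_E^2&=\|f\|_\perp^2+\langle f,[Z^2/2+W(Y)]f\rangle .
\end{split}
\end{equation}
Let $\chi_\pm$ be smooth functions of $Y/v$ with $\chi_+^2+\chi_-^2=1$, and $\chi_\pm=1$ for $\pm Y\ge v/4$. Then $W\ge\sum_\pm\chi_\pm^2(Y\mp v)^2/2$ and $\sum_\pm\chi_\pm Z^2\chi_\pm=Z^2+O(v^{-2})$, so
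\begin{equation}
\sum_\pm\|e^{\mp ivZ}\chi_\pm f\|_\Sigma^2\le\|f\|_E^2+Cv^{-2}\|f\|_2^2 .
\label{ims}
\end{equation}
Conversely, $\|\chi_\pm e^{\pm ivZ}g\|_E\lesssim\|g\|_\Sigma$. Apply Sobolev's inequality $\|g\|_6^3\lesssim\|\partial_xg\|_2\|\nabla_yg\|_2^2$ to $g=e^{\mp ivZ}\chi_\pm^2f$. With $\|g\|_4^4\le\|g\|_2\|g\|_6^3$ and $\int|g|^4dy\le4\|g\|_6^3\|\partial_xg\|_2$, this gives, uniformly in $v$,
\begin{equation}
\begin{gathered}
\|f\|_6\lesssim\|f\|_E,\qquad \|f\|_4^4\lesssim\|f\|_\perp^3\|f\|_E,\\
\sup_x\|f\|_{L^4_y}^2\lesssim\|f\|_\perp\|f\|_E .
\end{gathered}
\label{sob}
\end{equation}
Put $t_0=0$, $I_n=[t_n,t_{n+1}]$, and
\begin{equation}
\delta_n=\min_{\theta_\pm}\|\psi(t_n)-P(t_n)\|_E,\qquad \rho_n=\delta_n+1/v .
\end{equation}
Then $\delta_0=0$. Splitting $\psi-P$ with $\chi_\pm^2$ shows that Eq.~(\ref{main}) follows from $\delta_n\lesssim n/v$.

We next control a single collision, in a norm without axial derivatives. On an initial subinterval $J$ of $I_n$ let
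\begin{equation}
\|f\|_X=\|f(t_n)\|_\perp+\int_J\|(i\partial_t-H)f\|_\perp dt .
\end{equation}
This norm is invariant under $U_s$, and $\|P\|_X\lesssim1$. Duhamel's formula writes $f$ as a superposition of linear solutions, so space-time bounds for linear solutions extend to $X$. In particular,
\begin{gather}
\sup_t\|f\|_\perp+\|(f,\nabla_yf)\|_{L^2_tL^6}\lesssim\|f\|_X,\label{str}\\
\|f\|_{L^2_tL^\infty}\lesssim\|H_\perp^{-1/8}f\|_X\lesssim\|f\|_X .\label{inf}
\end{gather}
Equation~(\ref{str}) combines unitarity with the endpoint Strichartz estimate $\|e^{-itH}f\|_{L^2_tL^6}\lesssim\|f\|_2$ on bounded intervals \cite{kt}. For Eq.~(\ref{inf}), Mehler's formula bounds the kernel of $H_\perp^{-3/4}e^{-itH}$ by a constant times
\begin{equation*}
\frac{1}{|\sin t|^{1/2}}\int_0^\infty\!\frac{\tau^{-1/4}d\tau}{|\sinh\lambda(\tau+it)|}\lesssim\frac{1}{|\sin t|^{1/2}|\sin\lambda t|^{1/4}} .
\end{equation*}
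This is locally integrable. For $T=e^{-itH}H_\perp^{-3/8}$, Young's inequality therefore bounds $TT^*$ from $L^2_tL^1$ to $L^2_tL^\infty$, which proves Eq.~(\ref{inf}).

Now let $w=\psi-P$, with phases for which $\|w(t_n)\|_E\lesssim\rho_n$. In the equation for $w$, the source has $\perp$-norm $O(\epsilon)$ by (b). The linear terms are $O(\|w\|_\perp)$. The others are bounded by Eq.~(\ref{inf}) and the product rule. Thus $h(t)=\|w\|_X$ on $[t_n,t]$ satisfies $h\lesssim\rho_n+\int_{t_n}^th\,dt'+h^2+h^3$. If $\rho_n$ is small, Gronwall's inequality and continuity show that $\psi$ exists throughout $I_n$, with
\begin{equation}
\|w\|_X\lesssim\rho_n .
\label{local}
\end{equation}
Iterating such a bound loses a constant factor at each collision, and so reaches only $n\sim\ln v$.

To go further we need an exact identity. Shifting time by $n\pi$ at most reverses the signs of $Y$ and $Z$, so take $|t|<\pi/2$. The functions
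\begin{equation}
e_\eta=\frac{\exp[i\eta x/\cos t-i(\eta^2+x^2)(\tan t)/2]}{\sqrt{2\pi\cos t}}
\label{eig}
\end{equation}
solve the linear axial equation and satisfy $Ye_\eta=\eta e_\eta$. Consider $\int f_1\bar f_2f_3\bar f_4\cdots dx\,dy$, with four or six factors. Expand each $f_j$ in the $e_{\eta_j}$, insert a symbol $\sigma(\eta_1,\eta_2,\dots)$, and call the result $\Lambda_\sigma$. All factors are $\psi$ unless stated otherwise. The $x$ integration imposes the selection rule $\eta_1-\eta_2+\eta_3-\dots=0$.

Call $\sigma$ {\it admissible} if $\sigma=\int e^{is\cdot\eta}d\nu(s)$ for a measure $\nu$ of total variation $O(1)$. Then
\begin{equation}
\Lambda_\sigma(f_1,f_2,\dots)=\int\Lambda_1(U_{s_1}f_1,U_{-s_2}f_2,\dots)\,d\nu ,
\label{adm}
\end{equation}
so $\sigma$ can be dropped from any estimate in $U_s$-invariant norms. Constants, sums, and products of admissible symbols are admissible. So is a fixed smooth compactly supported function of any linear form in $\eta/v$.

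Let $m(\eta)$ be real, with $m''$ a fixed smooth function of $\eta/v$ supported in $|\eta|\le v/2$. Put $\alpha=\eta_1-\eta_2$, $\beta=\eta_3-\eta_2$, and
\begin{equation}
\sigma(\eta_1,\eta_2,\eta_3)=\int_0^1\!\!\int_0^1m''(\eta_2+a\alpha+a'\beta)\,da\,da' .
\end{equation}
This symbol is real and admissible, with $\int|s|^j|d\nu|\lesssim v^{-j}$. By the selection rule, $\alpha\beta\sigma=m(\eta_2)+m(\eta_4)-m(\eta_1)-m(\eta_3)$. The linear flow conserves $\langle\psi,m(Y)\psi\rangle$, so
\begin{equation}
\frac{d}{dt}\langle\psi,m(Y)\psi\rangle=i\Lambda_{m(\eta_4)-m(\eta_1)}=\frac i2\Lambda_{\alpha\beta\sigma}.
\label{dm}
\end{equation}
Now differentiate $\Lambda_\sigma$, using Eq.~(\ref{adm}) and the fact that each $U_s\psi$ solves the GPE. The trap potential cancels among the four factors. For the axial kinetic terms, substitute
\begin{equation*}
p^2\cos^2t=Y^2-(xp+px)\sin t\cos t-x^2\sin^2t .
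\end{equation*}
In the alternating sum over the factors, $Y^2$ gives $-2\Lambda_{\alpha\beta\sigma}$ and $x^2$ cancels. Integration by parts shows that $xp+px$ gives $-2i\Lambda_\sigma$. The axial contribution to $\cos^2t\,d\Lambda_\sigma/dt$ is therefore $i\Lambda_{\alpha\beta\sigma}+\sin t\cos t\,\Lambda_\sigma$.

The transverse contribution to $d\Lambda_\sigma/dt$ is $-\Imag\Lambda_{\kappa\sigma}$, where $\kappa=(q_1-q_2)\cdot(q_3-q_2)$ and $q_j$ is the transverse wavevector of $f_j$. The nonlinear contribution is $-4\Imag\Lambda_{\sigma'}$, a six-factor form with $\sigma'=\sigma(\eta_1-\eta_2+\eta_3,\eta_4,\eta_5)$. Here we used that $\sigma$ is symmetric under $1\leftrightarrow3$, $2\leftrightarrow4$, and $(1,3)\leftrightarrow(2,4)$, which also makes $\Lambda_\sigma$ real. On combining with Eq.~(\ref{dm}), the large term $\Lambda_{\alpha\beta\sigma}$ cancels:
\begin{equation}
\begin{gathered}
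\frac{d}{dt}\Big[\langle\psi,m(Y)\psi\rangle-\tfrac12\cos^2t\,\Lambda_\sigma\Big]=R,\\
R=\tfrac12\sin t\cos t\,\Lambda_\sigma+\cos^2t\,\Imag\big[\tfrac12\Lambda_{\kappa\sigma}+2\Lambda_{\sigma'}\big].
\end{gathered}
\label{id}
\end{equation}
The same calculation with $m=\eta^2/2$ reproduces the known virial law for a harmonic trap \cite{carles}.

The remainder $R$ is small because components with different $Y$ overlap only briefly. Let $B(f,g)$ be the product $f\bar g$ with an admissible symbol $\varphi(\eta_1-\eta_2)$ inserted, where $\varphi$ vanishes on $(-\ell/4,\ell/4)$. We claim
\begin{align}
\|B(f,g)\|_{L^2_{t,x}(L^2_y\cap L^4_y)}&\lesssim v^{-1/2}\|f\|_X\|g\|_X,\label{b1}\\
\|B(\nabla_yf,g)\|_{L^2_{t,x,y}}&\lesssim(\ln v/v)^{1/2}\|f\|_X\|g\|_X .\label{b2}
\end{align}
We adapt the free-space argument of Ozawa and Tsutsumi \cite{ot}; see Ref.~\cite{bpt} for other bilinear estimates in a trap.

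It suffices to take linear solutions. Evaluate $f$ and $g$ at independent transverse points $y$ and $y'$, and call the product $\tilde B$. The transverse evolution is unitary and drops out of its $L^2_{y,y'}$ norm. By Eq.~(\ref{eig}), $\tilde B\cos t$ is then a Fourier integral in $x/\cos t$ and $\tan t$, with frequencies $\eta_1-\eta_2$ and $(\eta_2^2-\eta_1^2)/2$. The map from $(\eta_1,\eta_2)$ to these frequencies is injective on the support of $\varphi$, with Jacobian $|\eta_1-\eta_2|\ge\ell/4$. Changing space-time variables leaves a weight $\cos t\le1$. Plancherel's theorem gives
\begin{equation}
\|\tilde B\|_{L^2_{t,x,y,y'}}\lesssim v^{-1/2}\|f\|_2\|g\|_2 .
\label{b0}
\end{equation}
We may apply this with $H_\perp^{1/2}$ on each factor. Restriction to $y=y'$ maps $H^1\otimes H^1$ into $H^{1/2}(\mathbb R^2)\subset L^2\cap L^4$. Indeed, this follows from the Cauchy-Schwarz inequality and
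\begin{equation*}
\int\frac{d^2q'}{(1+|q'|^2)(1+|q-q'|^2)}\lesssim\frac1{1+|q|}.
\end{equation*}
This proves Eq.~(\ref{b1}). For Eq.~(\ref{b2}), split $g$ at $H_\perp=v^4$. On the lower spectral subspace, $\sup_y|\phi|^2\lesssim(\ln v)\|H_\perp^{1/2}\phi\|_{L^2_y}^2$, as in Ref.~\cite{bg}: by Mehler's formula, the diagonal of the truncated kernel of $H_\perp^{-1}$ is $\lesssim\int_{v^{-4}}^\infty d\tau/\sinh\lambda\tau$. Using this in $y'$, Eq.~(\ref{b0}) bounds the lower part. The upper part of $g$ is $O(v^{-1/2}\|g\|_X)$ in $L^2_tL^\infty$ by Eq.~(\ref{inf}), and H\"older's inequality completes the proof.

We can now prove the central estimate. With $A=1+\sup_J\|\psi\|_E$ and $\rho=\rho_n$ small,
\begin{equation}
\int_J|R|\,dt\lesssim A^4\left(\frac{\rho}{v}+\frac{\rho^2\ln v}{v}\right).
\label{key}
\end{equation}
Insert $\psi=P_++P_-+w$ and expand. Consider first terms with at most one $w$. If the other factors are all $P_+$, or all $P_-$, then (a) and the selection rule place every $\eta_j$ near the same point $\pm v$. The symbols vanish there, so these terms are negligible. The remaining terms with one $w$ contain both waves, and are $O(\rho\epsilon)$ by (b).

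In the remaining terms with no $w$, use Eq.~(\ref{adm}), $U_se^{\pm ivZ}=e^{\pm isv}e^{\pm ivZ}U_s$, and the moment bounds on $\nu$. Replacing $U_sQ$ by $Q$ costs $O(\epsilon/v)$, and turns $\sigma$ or $\sigma'$ into its real value at $\eta_j=\pm v$. If the carrier waves do not cancel, the integral is negligible by (c). If they cancel, it is real, because $Q$ is real and $\kappa$ contains two derivatives. It then drops out of the imaginary parts in $R$, and contributes $O(|\sin t|\epsilon)$ to the first term. All terms considered so far integrate to $O(\rho/v)$.

For terms with at least two factors $w$, apply a smooth partition of unity to every difference $d=\eta_i-\eta_j$ with $i$ odd and $j$ even. Its three pieces are small ($|d|\le\ell/2$), medium ($\ell/4\le|d|\le4\ell$), and large ($|d|\ge2\ell$). This produces finitely many admissible symbols, of two kinds.

Suppose that some difference is large. Pair those two factors, and pair the remaining odd and even factors in any way. The differences within pairs sum to zero, so a second pair is medium or large. The term thus contains two products of type $B$. For the pairing $(12)(34)$, transverse momentum conservation gives
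\begin{equation}
\kappa=(q_1-q_2)\cdot q_3-(q_4-q_3)\cdot q_2 ,
\label{kappa}
\end{equation}
which puts one derivative on each pair. The other pairing follows by exchanging $1$ and $3$. By Eqs.~(\ref{local}), (\ref{b1}), and (\ref{b2}), the quartic terms contribute $O(\rho^2\ln v/v)$. In the sextic terms, put the two products $B$ in $L^2_{t,x}L^4_y$ and the other two factors in $L^\infty_{t,x}L^4_y$. By Eq.~(\ref{sob}), each $w$ supplies $\rho$ or $(A\rho)^{1/2}$, so these terms contribute $O(A\rho/v)$.

Suppose instead that no difference is large. The support of $m''$ then forces all $|\eta_j|\le v/2+20\ell=3v/5$. We may apply to every factor a smooth cutoff $\zeta(Y/v)$ supported in $|Y|\le4v/5$. Since $\zeta P$ is negligible, we may take every factor to be $\zeta w$. As $W\gtrsim v^2$ on this support,
\begin{equation*}
\|\zeta w\|_2\lesssim A/v,\quad\|\zeta w\|_6\lesssim A,\quad\|\zeta w\|_3\lesssim Av^{-1/2}.
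\end{equation*}
In the quartic terms put two factors in $L^2_tL^6$, choosing those differentiated in Eq.~(\ref{kappa}), and two in $L^\infty_tL^3$. In the sextic terms put two in $L^2_tL^\infty$, three in $L^\infty_tL^6$, and one in $L^\infty_tL^2$. Both give $O(A^4\rho^2/v)$. This proves Eq.~(\ref{key}).

The internal energy of the pair is obtained by choosing $m=\eta^2/2-W$:
\begin{equation}
\begin{split}
F&=S(\psi)-\langle\psi,m(Y)\psi\rangle+\tfrac12\cos^2t\,\Lambda_\sigma\\
&=\|\psi\|_E^2-\mu\|\psi\|_2^2-\tfrac12\|\psi\|_4^4+\tfrac12\cos^2t\,\Lambda_\sigma .
\end{split}
\end{equation}
It obeys $dF/dt=-R$. Since $|\Lambda_\sigma|\lesssim\|\psi\|_4^4$, Eqs.~(\ref{sob}), (\ref{local}), and (\ref{key}) give $A^2\lesssim1+A+A^4\ln v/v$. By continuity in $J$, $A\lesssim1$ on all of $I_n$ whenever $\rho_n$ is small and $v$ is large.

The initial value is
\begin{equation}
F(0)=2S(Q)+O(v^{-2}).
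\label{F0}
\end{equation}
To see this, note that the quartic part of $F(0)$ is $-\Lambda_{1-\sigma}/2$. Its terms involving only one wave, together with the quadratic part, give $2S(Q)$ up to negligible errors. The only other non-negligible terms have sign pattern $(+,+,-,-)$ or its images under the symmetries of $\sigma$. Write $\eta_j=\pm v+\xi_j$. Since $m=v|\eta|-v^2/2$ near $\pm v$, this pattern has $\sigma=2v/(2v+\xi_2-\xi_3)$. The part of $1-\sigma$ of order $1/v$ is linear in the $\xi_j$, and yields $\int Q^3\partial_xQ=0$. The rest is $O(v^{-2})$.

Define $\Delta_n=\sum_{j<n}(\rho_j+\rho_j^2\ln v)/v$, and suppose that $\rho_0,\dots,\rho_{n-1}$ are small and $\Delta_n\le1$. At $t_n$ the correction term vanishes. Let $u_\pm=e^{\mp ivZ}\chi_\pm\psi(t_n)$. Applying Eqs.~(\ref{id}) and (\ref{key}) to $F$, and also to $m=v^2\chi_\pm^2$, gives
\begin{equation}
\begin{split}
F(t_n)&=2S(Q)+O(v^{-2}+\Delta_n),\\
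\|u_\pm\|_2^2&=\|Q\|_2^2+O(v^{-2}).
\end{split}
\label{cons}
\end{equation}

We convert these bounds into a bound on the shape by Weinstein's argument \cite{weinstein}. Write $u_\pm=e^{i\theta}(Q+r_\pm)$, with $\theta$ minimizing $\|r_\pm\|_2$, so that $\langle Q,\Imag r_\pm\rangle=0$. By Eq.~(\ref{local}), $\|r_\pm\|_\perp\lesssim\rho_{n-1}$. Expansion gives
\begin{multline*}
S(Q+r)-S(Q)=\langle\Real r,L_+\Real r\rangle+\langle\Imag r,L_-\Imag r\rangle\\
+O(\|r\|_\perp\|r\|_\Sigma^2),
\end{multline*}
because $\int Q|r|^3\lesssim\|r\|_2\|r\|_4^2$ and $\|r\|_4^4\lesssim\|r\|_\perp^3\|r\|_\Sigma$. By energetic stability and discreteness of the spectrum, the quadratic part is at least $c'\|r\|_\Sigma^2-C\langle Q,\Real r\rangle^2$ for some $c'>0$. Equation~(\ref{cons}) gives $\langle Q,\Real r_\pm\rangle=O(v^{-2}+\|r_\pm\|_2^2)$. Reassembling $\psi=\sum_\pm\chi_\pm e^{\pm ivZ}u_\pm$, we obtain
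\begin{equation*}
\delta_n^2\lesssim\sum_\pm[S(u_\pm)-S(Q)]+v^{-2}.
\end{equation*}
At $t_n$ we have $Y=\pm x$, so Eq.~(\ref{ims}) implies
\begin{equation*}
\sum_\pm S(u_\pm)\le F(t_n)+Cv^{-2}+\int_{|x|\le v/4}|\psi|^4 .
\end{equation*}
The last integral is at most $\|\psi\|_6^3\|\psi\|_{L^2(|x|\le v/4)}\lesssim\delta_n/v+v^{-2}$. Absorbing $\delta_n/v$ leaves
\begin{equation}
\delta_n^2\le C_0(v^{-2}+\Delta_n).
\label{rec}
\end{equation}
The factor $C_0$ now appears only once, and is not compounded from one collision to the next.

Assume inductively that $\delta_j\le Kj/v$ for $j<n\le cv/\ln v$, with $K\ge1$. Then $\rho_j\le Kn/v$ and $\Delta_n\le(K+cK^2)n^2/v^2$, and both are small for large $v$. Equation~(\ref{rec}) gives $\delta_n^2\le C_0(1+K+cK^2)n^2/v^2$. Choosing $c=1/(2C_0)$, then $K$ large, and then $v_0$ large closes the induction. This proves (i).

We turn to (ii) and (iii). Since $\langle Q,L_+Q\rangle<0$, energetic stability and the min-max principle make $L_+$ invertible. The function $f_0=L_+^{-1}Q$ is Schwartz and even in $x$. Moreover $\langle f_0,Q\rangle=\langle f_0,L_+f_0\rangle$ cannot vanish, since that would contradict stability. We can therefore fix $\theta_\pm^n$ by requiring $\langle f_0,\Imag w_\pm^n\rangle=0$. This moves the minimizing phases by $O(\rho_n)$ and preserves (i).

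On $I_n$, use these phases in $P$ and pass to the frame of the $+$ wave:
\begin{equation*}
e^{i(\mu t-\theta_+^n)}e^{-ivZ}\psi=Q+\tilde P+\tilde w .
\end{equation*}
Here $\tilde P$ is the image of $P_-$, so $|\tilde P|=Q(x+2v\sin t,y)$. Both $Q$ and $\tilde P$ are exact solutions in this frame. Subtracting their equations yields
\begin{equation}
i\partial_t\tilde w=L_+\Real\tilde w+iL_-\Imag\tilde w-2Q|\tilde P|^2+\mathcal E .
\label{lin}
\end{equation}
Tested against a fixed Schwartz function, $\mathcal E$ is $O(\rho_n^2)$ in $L^1(I_n)$. Indeed, its terms without $\tilde w$ carry fringes and are negligible, as in (c). Its linear terms contain $\tilde P$ and are $O(\rho_n\epsilon)$. The rest are $O[(1+\|\tilde w\|_\infty)\|\tilde w\|_2^2]$, which Eqs.~(\ref{inf}) and (\ref{local}) control.

The explicit source is the density-density interaction familiar from fast collisions \cite{nguyen}. It is concentrated within a time $O(1/v)$ of $n\pi$. For any Schwartz function $f$ that is even in $x$, changing variable to $2v\sin t$ gives
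\begin{equation}
\int_{I_n}\!e^{i\Omega t}\langle f,2Q|\tilde P|^2\rangle dt=\gamma_ne^{i\pi\Omega n}\frac{\langle f,DQ\rangle}{v}+O(v^{-2}).
\label{kick}
\end{equation}
Here $\gamma_n=1$ for $n\ge1$, while $\gamma_0=1/2$ because the splitting is half a collision.

Equation~(\ref{cons}) gives $\langle Q,\Real\tilde w\rangle=O(\rho_n^2)$ at $t_n$. This persists on $I_n$ by Eq.~(\ref{lin}) and $L_-Q=0$. Testing Eq.~(\ref{lin}) against $f_0$, and using Eq.~(\ref{kick}) with $\Omega=0$, then gives $\langle f_0,\Imag\tilde w\rangle$ at $t_{n+1}$. Resetting this quantity to zero changes the phase by
\begin{equation}
\theta_+^{n+1}-\theta_+^n=\frac{\gamma_n\langle f_0,DQ\rangle}{v\langle f_0,Q\rangle}+O(\rho_n^2).
\end{equation}
The $-$ wave has the same increment up to $O(\rho_n^2)$. Since $\sum_{j<n}\rho_j^2\lesssim n^3/v^2$, this proves (ii). By Eq.~(\ref{local}), the same relative phase governs the fringes during the next collision.

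For a Bogoliubov mode, Eq.~(\ref{lin}) gives $\dot z=-i\Omega z+i\langle f,2Q|\tilde P|^2\rangle$, with integrated error $O(\rho_n^2)$. Resetting the phase also changes $z$ by only $O(\rho_n^2)$, because $\langle f,Q\rangle=\langle g,L_-Q\rangle/\Omega=0$. Hence
\begin{equation}
z_n=\frac{i\Gamma}{v}e^{-i\Omega t_n}\Big(\frac12+\sum_{j=1}^{n-1}e^{i\pi\Omega j}\Big)+O\!\left(\frac{n^3}{v^2}\right).
\end{equation}
Summing the geometric series proves (iii).

Equation~(\ref{law}) makes quantitative the resonance mechanism identified in Ref.~\cite{billam}. A mode is driven resonantly when $\Omega$ is an even integer, whereas for odd $\Omega$ its amplitude stays at $|\Gamma|/(2v)$ to leading order. For weak attraction the radial breathing mode has $\Omega\approx2\lambda$, so its resonances recur at unit intervals in $\lambda$.

We verify that exact resonances with $\Gamma\ne0$ occur. Let $M=\|Q\|_2^2$ be small and $\lambda=j+M\xi$, with $j\ge2$ an integer. Let $\phi_0$ be the oscillator ground state, with energy $E_0$, and put $G=\int\phi_0^4$. Then $Q=\sqrt M[\phi_0+O(M)]$ and $\mu=E_0-MG+O(M^2)$. Among axisymmetric functions even in $x$, two modes have frequency $2j$ at $M=0$. They are the state $\phi_x$ with $2j$ axial quanta, and $\phi_r=(1-\lambda|y|^2)\phi_0$. Gaussian integration gives $\int\phi_0^2\phi_r^2=G/2$ and $\int\phi_0^2\phi_x^2=16^{-j}\binom{4j}{2j}G<G/2$. By degenerate perturbation theory, $(\Omega-2j)/M$ tends to the eigenvalues of
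\begin{equation}
\begin{pmatrix}a&b\\b&2\xi\end{pmatrix},\quad
\begin{aligned}a&=G-2\textstyle\int\phi_0^2\phi_x^2>0,\\ b&=-2\textstyle\int\phi_0^2\phi_x\phi_r .\end{aligned}
\end{equation}
A simple eigenvalue changes sign at $\xi=b^2/(2a)$, with eigenvector $\phi_r-(b/a)\phi_x$. By continuity, $\Omega=2j$ exactly at some $\lambda=j+O(M)$. To leading order $DQ\propto e^{-\lambda|y|^2}\phi_0$. This is orthogonal to $\phi_x$, and its overlap with $\phi_r$ is proportional to $\int_0^\infty(1-s)e^{-2s}ds=1/4$. Hence $\Gamma\ne0$ for small $M$. At these anisotropies Eq.~(\ref{law}) gives $\|w_\pm^n\|_\Sigma\gtrsim n/v$ for $n\ll v^{1/2}$, so the rate in Eq.~(\ref{main}) cannot be improved in general.

The stability bound does not depend on a perfect preparation. Start at $t_1$ from any Schwartz state with $\delta_1$ sufficiently small, such as two BSWs released from rest at $x=\pm v$. Since $P$ is a critical point of $F(t_1)$ up to negligible terms, the two lines of Eq.~(\ref{cons}) acquire errors $O(\delta_1^2)$ and $O(\delta_1)$, respectively. This adds $O(\delta_1^2)$ to Eq.~(\ref{rec}), and the same induction gives $\delta_n\lesssim\delta_1+n/v$ for $n\le cv/\ln v$.

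To conclude, fast BSWs in the 3D GPE keep their form for at least $cv/\ln v$ re-collisions, at any anisotropy and relative phase, and keep their relative phase while $n\ll v^{2/3}$. These statements are asymptotic in $v$ at fixed $\lambda$ and $Q$. We have not evaluated the constants, and we do not claim that the BSWs break up after $v/\ln v$ collisions. Slow collisions, where stability depends strongly on phase, lie outside the analysis. For fast collisions, Eq.~(\ref{law}) predicts the amplitude and phase of the shape oscillations with no adjustable parameter, and so offers a quantitative test of the mean-field description.

\begin{thebibliography}{99}
\bibitem{early} L. Khaykovich {\it et al.}, Science {\bf 296}, 1290 (2002); K. E. Strecker {\it et al.}, Nature {\bf 417}, 150 (2002); S. L. Cornish, S. T. Thompson, and C. E. Wieman, Phys. Rev. Lett. {\bf 96}, 170401 (2006).
\bibitem{billam} T. P. Billam, S. L. Cornish, and S. A. Gardiner, Phys. Rev. A {\bf 83}, 041602(R) (2011), arXiv:1010.3219.
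\bibitem{martin} A. D. Martin, C. S. Adams, and S. A. Gardiner, Phys. Rev. Lett. {\bf 98}, 020402 (2007); Phys. Rev. A {\bf 77}, 013620 (2008).
\bibitem{parker} N. G. Parker, A. M. Martin, S. L. Cornish, and C. S. Adams, J. Phys. B {\bf 41}, 045303 (2008).
\bibitem{nguyen} J. H. V. Nguyen, P. Dyke, D. Luo, B. A. Malomed, and R. G. Hulet, Nat. Phys. {\bf 10}, 918 (2014).
\bibitem{wales} O. J. Wales {\it et al.}, Commun. Phys. {\bf 3}, 51 (2020).
\bibitem{afs} W. K. Abou Salem, J. Fr\"ohlich, and I. M. Sigal, Commun. Math. Phys. {\bf 291}, 151 (2009), arXiv:0804.1608.
\bibitem{cfk} R. Carles and C. Fermanian-Kammerer, Commun. Math. Phys. {\bf 301}, 443 (2011), arXiv:0912.1939.
\bibitem{mmt} Y. Martel, F. Merle, and T.-P. Tsai, Duke Math. J. {\bf 133}, 405 (2006).
\bibitem{single} G. Perelman, Ann. Inst. H. Poincar\'e C {\bf 28}, 357 (2011); A. Moutinho, arXiv:2403.12336.
\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, J. Amer. Math. Soc. {\bf 16}, 705 (2003).
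\bibitem{carles} R. Carles, Ann. Henri Poincar\'e {\bf 3}, 757 (2002); Commun. Math. Sci. {\bf 9}, 937 (2011).
\bibitem{kt} M. Keel and T. Tao, Amer. J. Math. {\bf 120}, 955 (1998). The required short-time kernel bound $O(|t|^{-3/2})$ follows from Mehler's formula. The linear flow rotates $\nabla_y$ into a combination of $\nabla_y$ and $y$, both controlled by $\|\cdot\|_\perp$.
\bibitem{ot} T. Ozawa and Y. Tsutsumi, Differential Integral Equations {\bf 11}, 201 (1998).
\bibitem{bpt} N. Burq, A. Poiret, and L. Thomann, arXiv:2304.10979.
\bibitem{bg} H. Brezis and T. Gallouet, Nonlinear Anal. {\bf 4}, 677 (1980).
\bibitem{weinstein} M. I. Weinstein, Comm. Pure Appl. Math. {\bf 39}, 51 (1986).
\end{thebibliography}

\end{document}
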